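# A short proof of the uniqueness of two-convex ancient ovals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angenent, Daskalopoulos and Sesum proved that, up to the symmetries of mean curvature flow, there is only one compact, noncollapsed, uniformly two-convex ancient solution other than the shrinking sphere. We give a short proof of this theorem, including rotational symmetry. It rests on a weighted $L^1$ inequality that holds on the whole hypersurface. It uses no asymptotic expansion, no neck improvement theorem and no information about the bowl soliton.

## 1. Introduction

Let $n\ge2$. By an *oval* we mean a smooth, compact ancient mean curvature flow $M_t=\partial K_t\subset\mathbb R^{n+1}$ that is not self-similar and satisfies, for some $\alpha,\beta>0$:

* *Noncollapsing:* $H>0$, and each point of $M_t$ is touched by an interior and an exterior ball of radius $\alpha/H$.
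* *Uniform two-convexity:* the two smallest principal curvatures have sum at least $\beta H$.

**Theorem** (Angenent–Daskalopoulos–Sesum [ADS20]). *Any two ovals in $\mathbb R^{n+1}$ agree up to a rigid motion, a time translation and a parabolic dilation. In particular, up to these operations every oval is the rotationally symmetric solution of White [Wh] and Haslhofer–Hershkovits [HH].*

### Earlier proofs

The proof in [ADS20] obtains rotational symmetry from the neck improvement theorem and the classification of noncompact solutions, both due to Brendle and Choi [BC19, BC21]. It then uses the sharp asymptotics of [ADS19], a concavity estimate for the squared profile, separate energy estimates in the cylindrical and tip regions, a degree argument, and a second-order analysis of the neutral mode. The extensions to other cylinders in [CDZ25, CDZ26] also start from sharp asymptotics.

Bamler and Lai [BL1, BL2] gave an independent proof of a much more general classification. They use high-order expansions, a stability estimate for the bowl, and an induction over thresholds. Choi and Haslhofer gave short proofs of the noncompact classification in $\mathbb R^3$ [CH25], and of the fact that slowly converging ancient cylindrical flows are compact and noncollapsed [CH26]. These two papers do not reprove uniqueness among compact solutions.

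### What is new

Only the proof is new. Apart from textbook material, it quotes just four general facts about convex flows, (F1)–(F4) below, all of which are also used in [ADS20]. It has three steps.

1. We estimate, with a fixed polynomial weight, the $L^1$ norm of a Jacobi field and the volume of the symmetric difference of two flows. In $L^1$ the evolution of the area element turns the bad potential $|A|^2$ into the good one $|A|^2-H^2$. This takes care of the tips (§3–4).
2. One compactness argument shows that such a field or difference is governed by the $2n+3$ nonnegative modes of the cylinder. No rate of convergence is needed (§5).
3. Rotational symmetry follows by counting dimensions (§6). Uniqueness follows by matching two ovals to second order at their equators, using the intermediate value theorem (§7).

Matching finitely many modes at one time is an idea of [ADS20]. Rotational Jacobi fields are central in [BC19], and Colding and Minicozzi [CM] deduce geometric rigidity by counting solutions of a linear equation on an ancient flow. Kato's inequality, and the contradiction argument in exponentially weighted norms familiar from gluing theory, are standard tools.

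## 2. Notation and quoted facts

Write $x=(y,z)\in\mathbb R\times\mathbb R^n$, and set
$$m=n-1,\qquad R=\sqrt{2m},\qquad \mathcal C=\{|z|=R\}.$$
The *axis* is $\{z=0\}$, and $SO(n)$ acts on $z$. On a convex hypersurface with outer normal $\nu$ and principal curvatures $\lambda_i$, put
$$h=x\cdot\nu,\qquad \sigma=h/|x|,\qquad S=H^2-|A|^2 .$$
Since $n\ge2$,
$$S=\sum_i\lambda_i(H-\lambda_i)\ge\lambda_{\min}H. \tag{1}$$
The rescaled flow $\bar M_\tau=\partial\bar K_\tau=e^{\tau/2}M_{-e^{-\tau}}$ has normal velocity $h/2-H$. We use this rescaling whether or not the flow becomes extinct at the space-time origin.

**(F1) Convexity.** The slices of an oval are convex [HK, Theorem 1.14], and hence strictly convex by the strong maximum principle. The flow continues until it shrinks to a round point [Hu84]. We always extend it to that time. Noncollapsing and uniform two-convexity are preserved by the flow [HK, §1], so it is enough to assume them for very negative times.

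**(F2) Blow-down.** Suppose an oval becomes extinct at the space-time origin, and let $s_j\to-\infty$. Then a subsequence of the flows $\bar M_{s_j+\tau}$ converges locally smoothly to a static rotated copy of $\mathcal C$.

Indeed, by Huisken's monotonicity formula [Hu90] and [HK, Theorem 1.14 and its refinement for $k$-convex flows], the limit is a plane, a sphere or such a cylinder. The Gaussian area is nonincreasing in $\tau$ and tends to that of the sphere as $\tau\to+\infty$. This excludes the plane, and a spherical limit would make the flow self-similar. We do not assume that the limit is independent of the subsequence.

**(F3) Cylindrical estimate** [HK, Theorem 1.19]. Consider points on a sequence of ovals with common $\alpha,\beta$, at which $\lambda_{\min}/H\to0$. Move these points to the space-time origin and dilate so that $H=1$ there. Then, up to rotations, the flows converge locally smoothly for $t\le0$ to a round shrinking cylinder $\mathbb R\times\mathbb S^{n-1}$.

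**(F4) Harnack inequality** [Ha]. On a compact, strictly convex ancient flow, the mean curvature at the point with a given normal $\nu$ is nondecreasing in time.

**Lemma 1.** *Let $\partial K$ be a slice of an oval, with $B_1(0)\subset K$.*

(a) $H\le 2n\sigma|x|$ *on* $\partial K$.

(b) *For each $\eta>0$ there is $\delta(\eta)>0$, depending also on $n,\alpha,\beta$, such that $\lambda_{\min}\ge\delta H$ wherever $\sigma\ge\eta$ and $H|x|\ge1/\delta$.*

*Proof.* (a) At fixed $\nu$, the support function satisfies $\partial_th=-H$. By comparison with a sphere, it stays positive for a further time $1/(2n)$. So (F4) gives $h\ge H/(2n)$.

(b) Otherwise there are points with $\sigma\ge\eta$, $H|x|\to\infty$ and $\lambda_{\min}/H\to0$. Rescale about them as in (F3). The segments from $x$ to $0$ subconverge to a ray in a solid cylinder. This ray starts on the boundary and is transverse to it, since $\sigma\ge\eta$. But every ray in a solid cylinder is parallel to its axis. ∎

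**Definition.** A sequence of ovals $M^j$ with common $\alpha,\beta$, defined at least for $t\le-1$, is a *neck sequence* if there are $\varepsilon_j\to0$ with the following property. For every $\tau\le0$, the rescaled flow $\bar M^j$ is $\varepsilon_j$-close in $C^{\lfloor1/\varepsilon_j\rfloor}$ to a static rotated copy of $\mathcal C$ on $B_{1/\varepsilon_j}\times[\tau-1/\varepsilon_j,\tau]$.

A neck sequence is *symmetric* if each flow is $SO(n)$-invariant and $\bar M^j_\tau\subset\{|z|\le2R\}$ for $\tau\le0$. In that case every limit cylinder is $\mathcal C$ itself.

## 3. The weighted $L^1$ inequality

Fix
$$k=2n+10,\qquad \phi(x)=(1+|x|^2)^{-k/2}.$$
On any hypersurface $\Sigma$, define a function $V$ by
$$V\phi=\Delta_\Sigma\phi-H\partial_\nu\phi-S\phi+\tfrac12\operatorname{div}_{\mathbb R^{n+1}}(\phi x). \tag{2}$$

A *Jacobi field* on a rescaled flow is a solution of the linearized equation
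$$\partial_\tau f=\Delta f-\tfrac12x\cdot\nabla f+\big(|A|^2+\tfrac12\big)f, \tag{3}$$
where $\partial_\tau$ is taken along normal trajectories.

Let $K_0,K_1$ be smooth convex bodies with $0$ in their interiors, and write $\partial K_i=\{\omega/g_i(\omega):\omega\in\mathbb S^n\}$. The *leaves* between them are the hypersurfaces
$$\Sigma_s=\{\omega/g_s(\omega)\},\qquad g_s^2=(1-s)g_0^2+sg_1^2,\qquad 0\le s\le1 .$$
Each point of the symmetric difference $K_0\triangle K_1$ lies on exactly one leaf.

**Lemma 2.** *For compact convex rescaled flows enclosing the origin, the following hold at almost every time.*

(a) *If $f$ is a Jacobi field, then*
$$\frac d{d\tau}\int_{\bar M_\tau}|f|\phi\,dA\le\int_{\bar M_\tau}V|f|\phi\,dA .$$

(b) *If $K_0(\tau),K_1(\tau)$ are the bodies enclosed by two such flows, then*
$$\frac d{d\tau}\int_{K_0\triangle K_1}\phi\,dx\le\int_{K_0\triangle K_1}V\phi\,dx,$$
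*where $V(x)$ is computed on the leaf through $x$.*

*Proof.* Both integrals being differentiated are locally Lipschitz in $\tau$. We use Kato's inequality, $\operatorname{sgn}(f)\Delta f\le\Delta|f|$ in the sense of distributions.

(a) By (3) and integration by parts, the derivative is at most
$$\int|f|\Big[\Delta\phi+\tfrac12\operatorname{div}_\Sigma(\phi x^{\top})+\big(|A|^2+\tfrac12\big)\phi+\big(\tfrac h2-H\big)(\partial_\nu\phi+H\phi)\Big]dA .$$
Since $\operatorname{div}_\Sigma x^\top=n-Hh$, the bracket equals $V\phi$.

(b) Put $\rho_s=1/g_s$. The weighted volume equals $\int_{\mathbb S^n}|\Phi|\,d\omega$, where
$$\Phi(\omega,\tau)=\int_{\rho_0}^{\rho_1}\phi(\rho\omega)\rho^n\,d\rho .$$
For a moving radial graph, $\rho^n\dot\rho\,d\omega$ is the normal velocity times $dA$. Hence, as densities on $\mathbb S^n$,
$$\partial_\tau\Phi\,d\omega=\Big[\big(\tfrac h2-H\big)\phi\,dA\Big]_{s=0}^{s=1}=\int_0^1\partial_s\Big[\big(\tfrac h2-H\big)\phi\,dA\Big]ds .$$

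As $s$ varies, the leaves move with normal velocity $w=\sigma\,\partial_s\rho_s$ and tangential velocity $wx^\top/h$. For every $s$ we have $\operatorname{sgn}w=\operatorname{sgn}\Phi$. The identity $h\,dA=\rho^{n+1}d\omega$ and the first variation formulas for $H$ and $dA$ give
$$\partial_s(h\phi\,dA)=\operatorname{div}_{\mathbb R^{n+1}}(\phi x)\,w\,dA,$$
$$\partial_s(H\phi\,dA)=\big[-\phi\Delta w+(S\phi+H\partial_\nu\phi)w+\operatorname{div}_\Sigma(wY)\big]dA,$$
where $Y=H\phi\,x^\top/h$.

Multiply by $\operatorname{sgn}w$ and integrate. The last term becomes $\operatorname{div}_\Sigma(|w|Y)$, whose integral is zero. Kato's inequality then gives
$$\frac d{d\tau}\int_{\mathbb S^n}|\Phi|\,d\omega\le\int_0^1\!\!\int_{\Sigma_s}V\phi\,|w|\,dA\,ds .$$
Finally, $|w|\,dA\,ds$ is the volume element of $K_0\triangle K_1$. ∎

## 4. The sign of $V$

**Lemma 3.** *There are constants $L,C$ such that, for all large $j$ and all $\tau\le0$,*
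$$V\le-1+C\,\mathbf 1_{B_L}$$
*holds on each of the following:*

(a) *the slices $\bar M^j_\tau$ of a neck sequence;*

(b) *the leaves between the corresponding rescaled slices of two symmetric neck sequences.*

*Proof.* We choose $L$ large depending on $n,\alpha,\beta$, and then take $j$ large. In particular the rescaled slices enclose $B_1(0)$, so Lemma 1 applies to them.

We have
$$\Delta_\Sigma\phi=\operatorname{tr}_\Sigma\operatorname{Hess}\phi-H\partial_\nu\phi,\qquad \partial_\nu\phi=-\frac{kh\,\phi}{1+|x|^2},\qquad \operatorname{tr}_\Sigma\operatorname{Hess}\phi\le\frac{k(k+2)\phi}{1+|x|^2}.$$
Substituting in (2),
$$V\le\frac{n+1-k}2+\frac{k(k+3)}{1+|x|^2}+\frac{2kHh}{1+|x|^2}-S .$$
Note that $\frac{n+1-k}2+\frac k4=-2$. On a convex hypersurface enclosing the origin, it therefore suffices to bound $H$ in $B_L$ and to prove
$$\frac{2kH\sigma}{|x|}\le S+\frac k4\qquad\text{for }|x|\ge L. \tag{4}$$
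By (1), inequality (4) holds wherever $|x|\lambda_{\min}\ge2k$. Put $\eta=1/(4n)$.

**(a)** Lemma 1(a) bounds $H$ in $B_L$. Let $|x|\ge L$. If $\sigma<\eta$, then by Lemma 1(a) the left side of (4) is at most $4kn\eta^2\le k/4$. It is also at most $k/4$ if $H\le|x|/8$. In the remaining case $\sigma\ge\eta$ and $H|x|\ge L^2/8$, so Lemma 1(b) gives $|x|\lambda_{\min}\ge\delta(\eta)L^2/8\ge2k$.

**(b)** We show that the leaves inherit enough of Lemma 1.

For a radial graph $x=\omega/g(\omega)$, put $p=\nabla g/g$ and $Q=I+\nabla^2g/g$, with derivatives taken on $\mathbb S^n$. Then
$$\sigma=(1+|p|^2)^{-1/2},\qquad \nu=\sigma(\omega+p).$$
The metric is $|x|^2(I+p\otimes p)$ and the second fundamental form is $\sigma|x|Q$. So if the smallest eigenvalue $Q_{\min}$ of $Q$ is nonnegative, then
$$\sigma^3Q_{\min}\le|x|\lambda_{\min}\le Q_{\min}. \tag{5}$$

Let $x\in\Sigma_s$. Subscripts $i=0,1$ refer to the points $x_i\in\partial K_i$ on the same ray from the origin. The weights $a_0=(1-s)g_0^2/g_s^2$ and $a_1=sg_1^2/g_s^2$ have sum $1$. The formula for $g_s^2$ and its first two derivatives give
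$$|x|^2=\sum a_i|x_i|^2,\qquad p=\sum a_ip_i,\qquad Q=\sum a_iQ_i+a_0a_1(p_0-p_1)^{\otimes2}. \tag{6}$$
In particular the leaves are convex.

Let $\vartheta\in[0,\pi/2]$ be the angle between $\omega$ and the axis. If $|x|\le L$, then some $x_i$ lies in $B_L$ and is close to $\mathcal C$, so $\sin\vartheta\ge1/L$. On this set of directions $g_0$ and $g_1$ both converge smoothly to $(\sin\vartheta)/R$, uniformly in $\tau$. Thus the leaves have bounded curvature in $B_L$.

Now let $|x|\ge L$. Since $x\in K_0\cup K_1\subset\{|z|\le2R\}$, we have $\sin\vartheta\le2R/L$, and in particular $\vartheta\le\pi/4$. Both bodies contain $\{|y|\le L,\ |z|\le1\}$, so $|x_i|\ge L/(2R)$. Noncollapsing gives $\alpha/H_i\le2R$. Hence
$$H_i|x_i|\ge\frac{\alpha L}{4R^2}. \tag{7}$$

By symmetry, $p_i=q_i\partial_\vartheta$ and $p=q\,\partial_\vartheta$ for scalars $q_i,q$, which vanish on the axis. By convexity the component of $\nu_i$ pointing away from the axis, $\sigma_i(\sin\vartheta+q_i\cos\vartheta)$, is nonnegative. So $q_i\ge-1$, and hence $q\ge-1$.

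*Case $\sigma\ge\eta$.* Choose $i$ with $a_i\ge\frac12$. Then
$$0\le q_i+1\le2(q+1)\le2/\eta+2,$$
so $\sigma_i\ge\eta'$ for some $\eta'=\eta'(n)>0$. By (5), (6), (7) and Lemma 1(b),
$$|x|\lambda_{\min}(x)\ge\tfrac12\eta^3|x_i|\lambda_{\min}(x_i)\ge\tfrac12\eta^3\delta(\eta')\frac{\alpha L}{4R^2}\ge2k .$$
This gives (4).

*Case $\sigma<\eta$.* Here $x$ is off the axis. Write $H=\lambda+m\mu$, where $\lambda$ is the curvature of the meridian and $\mu$ is the rotational principal curvature. Since $\sigma<\frac18$ and $q\ge-1$, we have $q>7$. Therefore
$$\mu=\frac{\sigma(\sin\vartheta+q\cos\vartheta)}{|z|}\ge\frac1{4R}\ge\frac{2k}{L}.$$
Let $e$ be a unit vector tangent to the $SO(n)$-orbit of $\omega$. Then $p_i\cdot e=0$ and $|x|\mu=\sigma Q(e,e)$, and the same formula holds at $x_i$. Lemma 1(a) gives $Q_i(e,e)\le2n|x_i|^2$. By (6), $Q(e,e)\le2n|x|^2$, that is, $\mu\le2n\sigma|x|$. The two bounds on $\mu$ give
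$$\frac{2kH\sigma}{|x|}\le\frac{2k}{L}\lambda+4kmn\sigma^2\le\lambda\mu+\frac k4\le S+\frac k4 .$$
This proves (4). ∎

## 5. Compactness

On $\mathcal C$, equation (3) reads $\partial_\tau f=\mathcal Lf$, where
$$\mathcal L=\Delta_{\mathcal C}-\tfrac y2\partial_y+1 .$$
This operator is symmetric for the weight $e^{-y^2/4}$. Its eigenfunctions are products of a Hermite polynomial of degree $i$ and a spherical harmonic of degree $l$, with eigenvalue
$$1-\frac i2-\frac{l(l+n-2)}{2(n-1)} .$$
The eigenfunctions with nonnegative eigenvalue span
$$\mathcal E=\operatorname{span}\{1,\ y,\ y^2-2,\ z_1,\dots,z_n,\ yz_1,\dots,yz_n\},\qquad\dim\mathcal E=2n+3 .$$
All other eigenvalues are at most $-1/n$. Fix $\gamma=1/(2n)$.

Where a hypersurface is a normal graph over a cylinder, we regard functions on it as functions on the cylinder. The *profile* of a symmetric rescaled flow is the function $u$ with $\bar M_\tau=\{|z|=u(y,\tau)\}$. It satisfies
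$$u_\tau=\frac{u_{yy}}{1+u_y^2}-\frac y2u_y-\frac mu+\frac u2 . \tag{8}$$

**Proposition 4.** *Let $f_j$, defined for $\tau\le0$, be one of the following:*

(a) *Jacobi fields on a neck sequence with $\bar M^j_0\to\mathcal C$, such that $f_j\not\equiv0$ and $|f_j|\le C_j(1+|x|)$ for some constants $C_j$;*

(b) *the differences of the profiles of two symmetric neck sequences, where for each $j$ the two flows are not identical on $\tau\le0$.*

*Then there are $c_j>0$ such that a subsequence of $f_j(\cdot,0)/c_j$ converges locally smoothly to a nonzero element of $\mathcal E$.*

*Proof.* Let $D_j(\tau)$ be $\int|f_j|\phi\,dA$ in case (a), and the integral of $\phi$ over the symmetric difference in case (b). Let $N_j(\tau)$ be the same integral restricted to $B_L$. By Lemmas 2 and 3,
$$D_j'\le-D_j+CN_j . \tag{9}$$

*Normalization.* Each $D_j$ is bounded on $(-\infty,0]$, because $k>n+1$ and a convex hypersurface has area at most $C\rho^n$ in $B_\rho$. So $e^{\gamma\tau}D_j(\tau)$ attains a positive maximum at some $\tau_j\le0$. With $c_j=D_j(\tau_j)$,
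$$D_j(\tau)\le c_je^{\gamma(\tau_j-\tau)}\qquad\text{for all }\tau\le0. \tag{10}$$
Integrating (9) over $[\tau_j-1,\tau_j]$ and using (10) gives
$$(1-e^{\gamma-1})\,c_j\le C\int_{\tau_j-1}^{\tau_j}N_j\,d\tau . \tag{11}$$

*The limit.* After passing to a subsequence, either $\tau_j\to-\infty$ or $\tau_j$ is bounded. In the first case put $s_j=\tau_j$ and $I=\mathbb R$. In the second put $s_j=0$ and $I=(-\infty,0]$. Along a further subsequence, the flows shifted by $s_j$ converge on $I$ to a static cylinder. In the second case this cylinder is $\mathcal C$, and in the first we rotate so that it is.

By (3) or (8), the functions $F_j(\cdot,\tau)=f_j(\cdot,s_j+\tau)/c_j$ solve linear parabolic equations whose coefficients converge locally smoothly to those of $\partial_\tau-\mathcal L$. For fixed $\ell$, the contribution of $\{|y|\le\ell\}$ to $D_j$ is
$$(1+o(1))\int_{\mathcal C\cap\{|y|\le\ell\}}|f_j|\phi .$$
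Thus (10) bounds $F_j$ locally in $L^1$. By interior parabolic estimates, which hold up to the final time, a subsequence converges locally smoothly on $\mathcal C\times I$ to a solution of
$$\partial_\tau F=\mathcal LF,\qquad \int_{\mathcal C}|F(\cdot,\tau)|\phi\le e^{-\gamma\tau}. \tag{12}$$
By (11), $F\not\equiv0$.

*Its modes.* For an eigenfunction $\psi$ with eigenvalue $\Lambda$, put
$$b_\psi(\tau)=\int_{\mathcal C}F\psi\,e^{-y^2/4}.$$
By (12), $|b_\psi|\le C_\psi e^{-\gamma\tau}$. Integration by parts, justified by (12) and a cutoff in $y$, gives $b_\psi(\tau)=b_\psi(0)e^{\Lambda\tau}$. If $\Lambda<0$, then $\Lambda<-\gamma$, and letting $\tau\to-\infty$ shows that $b_\psi\equiv0$.

These coefficients determine $F$. Indeed, each spherical harmonic component of $Fe^{-y^2/4}$ has an entire Fourier transform in $y$, so it is determined by its moments. Hence $F(\cdot,\tau)\in\mathcal E$ for all $\tau$, and $F(\cdot,0)\ne0$.

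If $I=\mathbb R$, letting $\tau\to+\infty$ gives $b_\psi\equiv0$ for $\Lambda\ge0$ as well, a contradiction. So $s_j=0$, and $F(\cdot,0)$ is the required limit. ∎

## 6. Rotational symmetry

**Proposition 5.** *After a rigid motion, every oval is $SO(n)$-invariant.*

*Proof.* Put the extinction point at the space-time origin. By (F2), after a rotation there are $s_j\to-\infty$ with $\bar M_{s_j}\to\mathcal C$, and the flows $\bar M^j_\tau=\bar M_{s_j+\tau}$ form a neck sequence.

Rotations, translations in space and time, and parabolic dilations generate the Jacobi fields
$$f=Jx\cdot\nu+e^{\tau/2}\,b\cdot\nu+c\,e^\tau H+d\,\big(\tfrac h2-H\big),$$
where $(J,b,c,d)\in\mathfrak{so}(n+1)\times\mathbb R^{n+1}\times\mathbb R\times\mathbb R$. Let $\mathcal J$ be the space of these functions on the rescaled flow. By Lemma 1(a), each is $O(1+|x|)$ uniformly for very negative $\tau$.

We claim that $\dim\mathcal J\le2n+3$. Choose $2n+3$ points of $\mathcal C$ such that no nonzero element of $\mathcal E$ vanishes at all of them. If the claim fails, then for each large $j$ some nonzero $f_j\in\mathcal J$ vanishes at the corresponding points of $\bar M_{s_j}$. By forward uniqueness for (3), $f_j$ is not identically zero on $\tau\le s_j$. Proposition 4(a) then gives a nonzero element of $\mathcal E$ vanishing at all the chosen points, a contradiction.

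The kernel of the linear map $(J,b,c,d)\mapsto f$ therefore has dimension at least
$$\frac{n(n+1)}2+(n+3)-(2n+3)=\frac{n(n-1)}2=\dim\mathfrak{so}(n).$$

Let $(J,b,c,d)$ lie in the kernel. As $\tau\to+\infty$, $\bar M_\tau$ converges to a round sphere, which forces $c=0$ and then $b=0$. Since $\int Jx\cdot\nu\,dA=0$, integrating $f$ over $\bar M_\tau$ gives $d\cdot\partial_\tau\operatorname{vol}(\bar K_\tau)=0$. The volume is unbounded by (F2), so $d=0$. Thus $Jx$ is tangent to every $\bar M_\tau$, and hence to $\mathcal C$. This means that $J\in\mathfrak{so}(n)$.

By the dimension bound, the kernel is all of $\mathfrak{so}(n)$. So every slice is $SO(n)$-invariant. ∎

## 7. Uniqueness

Write an $SO(n)$-invariant oval as $M_t=\{|z|=U(y,t)\}$. Then $U_{yy}<0$ and
$$(U^2)_t=\frac{2UU_{yy}}{1+U_y^2}-2m . \tag{13}$$
The function $U(\cdot,t)$ has a unique maximum point $y_*(t)$, the *equator*, and it depends smoothly on $t$. Let $r(t)$ be the maximum value, and evaluate at the equator
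$$\kappa(t)=-rU_{yy}=rH-m .$$
The function $\kappa$ is positive, continuous and scale invariant. By (13),
$$(r^2)'=-2(m+\kappa). \tag{14}$$

To *normalize the oval at time $t_0$* means to dilate it and translate it in $y$ and $t$, so that this slice occurs at time $-1$ and has $y_*=0$ and $r=R$.

**Lemma 6.** (a) *$\kappa(t)\to0$ as $t\to-\infty$.*

(b) *If $t_j\to-\infty$, the normalizations at times $t_j$ form, for large $j$, a symmetric neck sequence.*

*Proof.* (a) Rescale about the extinction point, and let $y_*,r$ refer to the rescaled profile $u(\cdot,\tau)$. By (F2) and symmetry, $u\to R$ locally smoothly as $\tau\to-\infty$. So $\varepsilon=\max|u_y(\pm2R,\tau)|\to0$.

Fix a very negative $\tau$, and reflect if necessary so that $y_*\ge0$. By concavity, $0\le u_y\le\varepsilon$ on $[-2R,y_*]$. Hence $r\le u(0)+\varepsilon y_*\le2R+y_*$, so
$$[y_*-r,y_*]\subset[-2R,y_*].$$
By the mean value theorem, some point of $[y_*-r,y_*]$ has $|u_{yy}|\le\varepsilon/r$. At that point also $|u_y|\le\varepsilon$ and $(1-\varepsilon)r\le u\le r$. So $\lambda_{\min}/H\to0$ and $rH\to m$ there. The equator is within distance $2r$ of this point, so (F3) gives $rH\to m$ at the equator too. Thus $\kappa\to0$.

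(b) By (a), the $j$-th normalized flow has $\kappa\le\varepsilon_j$ for all $t\le-1$, where $\varepsilon_j\to0$. Integrate (14), and (13) at $y=0$, backward from $t=-1$. This gives
$$2m|t|\le U(0,t)^2\le r(t)^2\le2(m+\varepsilon_j)|t| .$$
For the rescaled profile this says
$$R\le u(0,\tau)\le\max u(\cdot,\tau)\le R+o(1).$$
Here and below, $o(1)$ tends to zero as $j\to\infty$, uniformly in $\tau\le0$. In particular $u\le2R$.

For each $\tau\le0$ there is a point $y\in[-1,1]$ at which
$$(u,u_y,u_{yy})=(R,0,0)+o(1). \tag{15}$$
If the rescaled equator lies in $[-1,1]$, take the equator. Otherwise suppose that it lies to the right of $1$; the other case is symmetric. On $[0,1]$ the function $u$ is then increasing, concave and equal to $R+o(1)$. So $u_y=o(1)$ on $[\frac12,1]$, and the mean value theorem provides the point.

View $\bar M^j_\tau$ as the time $-1$ slice of a dilated oval, and apply (F3) at this point. On backward parabolic neighborhoods of size tending to infinity, that flow is $o(1)$-close to a round shrinking cylinder. A round cylinder is determined by its $2$-jet at one point, so by (15) we may take this shrinking cylinder to be $\sqrt{-t}\,\mathcal C$. This is the defining property of a neck sequence. ∎

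**Proof of the Theorem.** Let $M$ and $\widetilde M$ be ovals. By Proposition 5 we may assume that both are $SO(n)$-invariant. The functions $\kappa$ and $\tilde\kappa$ are positive and continuous, and tend to $0$ at $-\infty$. By the intermediate value theorem, there are $t_j,\tilde t_j\to-\infty$ with
$$\kappa(t_j)=\tilde\kappa(\tilde t_j).$$

Normalize $M$ at $t_j$ and $\widetilde M$ at $\tilde t_j$. By Lemma 6 this gives two symmetric neck sequences. At $(y,\tau)=(0,0)$ both rescaled profiles satisfy
$$u=R,\qquad u_y=0,\qquad u_{yy}=-\kappa(t_j)/R .$$

Suppose that for every large $j$ the two normalized flows are not identical on $t\le-1$. By Proposition 4(b), suitable multiples of the differences of their profiles at $\tau=0$ subconverge locally smoothly to some nonzero $F\in\mathcal E$. This limit is independent of $z$, so it is a polynomial in $y$ of degree at most two. But $F(0)=F'(0)=F''(0)=0$, so $F=0$, a contradiction.

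Hence for some $j$ the two normalized flows coincide for $t\le-1$. By forward uniqueness for compact mean curvature flows, they coincide until extinction. ∎

## References

[ADS19] S. Angenent, P. Daskalopoulos, N. Sesum, *Unique asymptotics of ancient convex mean curvature flow solutions*, J. Differential Geom. 111 (2019).

[ADS20] S. Angenent, P. Daskalopoulos, N. Sesum, *Uniqueness of two-convex closed ancient solutions to the mean curvature flow*, Ann. of Math. 192 (2020); arXiv:1804.07230.

[BC19] S. Brendle, K. Choi, *Uniqueness of convex ancient solutions to mean curvature flow in $\mathbb R^3$*, Invent. Math. 217 (2019).

[BC21] S. Brendle, K. Choi, *Uniqueness of convex ancient solutions to mean curvature flow in higher dimensions*, Geom. Topol. 25 (2021).

[BL1] R. Bamler, Y. Lai, *The PDE-ODI principle and cylindrical mean curvature flows*, arXiv:2512.25050.

[BL2] R. Bamler, Y. Lai, *Classification of ancient cylindrical mean curvature flows and the Mean Convex Neighborhood Conjecture*, arXiv:2512.24524.

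[CDZ25] B. Choi, W. Du, J. Zhu, *Rigidity of ancient ovals in higher dimensional mean curvature flow*, arXiv:2504.09741.

[CDZ26] B. Choi, W. Du, Z. Zhao, *Classification of ancient ovals in higher dimensional mean curvature flow*, arXiv:2601.09441.

[CH25] K. Choi, R. Haslhofer, *Revisiting ancient noncollapsed flows in $\mathbb R^3$*, arXiv:2501.06542.

[CH26] K. Choi, R. Haslhofer, *Ancient cylindrical flows with fast or slow convergence*, arXiv:2608.30787.

[CM] T. Colding, W. Minicozzi, *Complexity of parabolic systems*, Publ. Math. IHÉS 132 (2020).

[Ha] R. Hamilton, *Harnack estimate for the mean curvature flow*, J. Differential Geom. 41 (1995).

[HH] R. Haslhofer, O. Hershkovits, *Ancient solutions of the mean curvature flow*, Comm. Anal. Geom. 24 (2016).

[HK] R. Haslhofer, B. Kleiner, *Mean curvature flow of mean convex hypersurfaces*, Comm. Pure Appl. Math. 70 (2017). Theorem numbers refer to arXiv:1304.0926.

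[Hu84] G. Huisken, *Flow by mean curvature of convex surfaces into spheres*, J. Differential Geom. 20 (1984).

[Hu90] G. Huisken, *Asymptotic behavior for singularities of the mean curvature flow*, J. Differential Geom. 31 (1990).

[Wh] B. White, *The nature of singularities in mean curvature flow of mean-convex sets*, J. Amer. Math. Soc. 16 (2003).
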